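\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\MR}{MR}

\begin{document}

\title[An Explicit Counterexample to Lions' Problem]
{An Explicit Counterexample to J.-L.~Lions' Problem on Maximal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fackler proved that maximal regularity can fail for a symmetric non-autonomous
form that is $\frac12$-H\"older continuous in time. We give a short proof of
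this theorem. The form is a diagonal matrix bordered by one oscillating row
and column, the solution is explicit, and all estimates reduce to geometric
series. A variant of the argument gives a counterexample in divergence form.
\end{abstract}

\keywords{non-autonomous maximal regularity, non-autonomous forms, lacunary series}
\subjclass[2020]{Primary 35B65; Secondary 47A07}

\maketitle

\section{Introduction}

Let $T\in(0,\infty)$ and let $(A(t))_{t\in[0,T]}$ be closed operators on a
complex Hilbert space $H$. The non-autonomous Cauchy problem
\begin{equation}\label{eq:nacp}\tag{NACP}
  \dot u(t)+A(t)u(t)=f(t),\qquad u(0)=u_0,
\end{equation}
has \emph{maximal regularity} if, for $u_0=0$ and every $f\in L^2(0,T;H)$, it
has exactly one solution in
\[
  \MR_2\coloneqq\{u\in H^1(0,T;H): u(t)\in D(A(t))\text{ a.e.},\
  A(\cdot)u(\cdot)\in L^2(0,T;H)\}.
\]

We are concerned with operators that come from forms. Let
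$V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple, so that $V$ is a
Hilbert space embedded continuously and densely in $H$, and $V'$ is its
anti-dual. A \emph{non-autonomous form} is a map
$a\colon[0,T]\times V\times V\to\IC$ such that $a(t,v,w)$ is measurable
in~$t$, linear in~$v$ and anti-linear in~$w$. It is \emph{symmetric} if
$a(t,v,w)=\overline{a(t,w,v)}$. We require constants $\alpha,M>0$ with
\begin{equation}\label{eq:A}\tag{A}
  \abs{a(t,v,w)}\le M\norm{v}_V\norm{w}_V,\qquad
  \Re a(t,v,v)\ge\alpha\norm{v}_V^2
\end{equation}
for all $t$, $v$ and $w$. The identity $\langle\A(t)v,w\rangle=a(t,v,w)$
defines $\A(t)\colon V\to V'$, and $A(t)$ is the restriction of $\A(t)$ to
$D(A(t))=\{v\in V:\A(t)v\in H\}$. In $V'$ the Cauchy problem is always well
posed; see \cite{Lio61} or \cite[Chapter~XVIII, \S3]{DL92}.

\begin{theorem}[Lions]\label{thm:lions}
Assume \eqref{eq:A}. Given $f\in L^2(0,T;V')$ and $u_0\in H$, there is exactly
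one $u\in L^2(0,T;V)\cap H^1(0,T;V')$ with $\dot u+\A(\cdot)u=f$ and
$u(0)=u_0$.
\end{theorem}

Maximal regularity in $H$ is known to hold under each of the following
additional hypotheses.
\begin{enumerate}[label=(\alph*)]
  \item The form is symmetric and of class $C^1$ in time (Lions \cite{Lio61}),
    or symmetric and of bounded variation (Dier \cite{Die15}).
  \item The map $\A\colon[0,T]\to\mathcal B(V,V')$ is H\"older continuous with
    an exponent larger than $\frac12$ (Ouhabaz and Spina \cite{OS10}; see Haak
    and Ouhabaz \cite{HO15} for a Dini condition).
  \item One has $\A\in W^{s,2}(0,T;\mathcal B(V,V'))$ for some $s>\frac12$
    (Dier and Zacher \cite{DZ17}).
\end{enumerate}
Lions \cite[p.~68]{Lio61} had asked whether symmetric forms need any such
smoothness.

\begin{problem}[Lions' Problem]\label{problem:lions}
Does \eqref{eq:nacp} have maximal regularity for every symmetric form
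with~\eqref{eq:A}, or at least for those that are continuous in time?
\end{problem}

Dier \cite[Section~5.2]{Die14} found a form without maximal regularity which is
neither symmetric nor continuous. Problem~\ref{problem:lions} itself was
settled by Fackler \cite[Theorem~5.1]{Fac17}: maximal regularity can fail for
a symmetric $\frac12$-H\"older continuous form, even with $f\in L^2(0,T;V)$.
He prescribes an irregular solution $u$, which determines the form on
$\IC u(t)\times V$. He then proves an extension theorem that preserves
coercivity and achieves symmetry, and follows the time regularity through a
moving orthonormal frame. The refinement in \cite[Section~10]{ADF17} uses the
same method. For operators in divergence form, Bechtel, Mooney and Veraar
\cite{BMV24} gave non-symmetric counterexamples, and Niebel \cite{Nie26}
recently gave one with a real scalar $\frac12$-H\"older coefficient and
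$f\in C([0,1];H)$. He places growing numbers of lacunary modes on shrinking
time intervals, cancels the leading terms, and estimates the remainders and the
interactions between the modes.

We prove Fackler's theorem in full (Theorem~\ref{thm:main}) by writing down a
matrix and an exact solution. No extension of forms, decomposition of the time
interval or remainder estimate is needed, and the only result we quote is the
uniqueness in Theorem~\ref{thm:lions}. The proof consists of
Lemma~\ref{lem:cutoff} and Section~\ref{sec:symmetric}.
Section~\ref{sec:divergence} is a supplement, which obtains the same conclusion
for an operator in divergence form.

Several ingredients come from earlier work. Fitting the form to a prescribed
solution, using a weighted $L^2$-space with time frequencies equal to the
weight, and cutting off at $t=0$ are all from \cite{Fac17}, where the exponent
$\frac12$ is credited to H.~Vogt. A fixed low-frequency profile that drives
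lacunary modes through a perturbation of the operator appears in \cite{Nie26}.
Our H\"older estimate is the classical one for Weierstrass series; see
\cite{Har16}. What we add is a choice of coupling for which the equation holds
exactly and symmetry costs only one scalar term.

\section{The Strategy}

It suffices to find one irregular trajectory with a regular right hand side,
whatever its initial value.

\begin{lemma}\label{lem:cutoff}
Assume \eqref{eq:A}, and let $z\in C([0,T];V)\cap C^1([0,T];V')$ satisfy
\[
  g\coloneqq\dot z+\A(\cdot)z\in C([0,T];V),\qquad
  \dot z(t)\notin H\quad\text{for all }t\in[0,T].
\]
Then $f(t)\coloneqq z(t)+tg(t)$ belongs to $C([0,T];V)$, and \eqref{eq:nacp}
with this $f$ and $u_0=0$ has no solution in $\MR_2$.
\end{lemma}

\begin{proof}
By the product rule, $u(t)=tz(t)$ is the solution from Theorem~\ref{thm:lions}.
It is not in $\MR_2$, because $\dot u(t)=z(t)+t\dot z(t)\notin H$ for $t>0$.
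Any solution $v\in\MR_2$ would satisfy
$\alpha\norm{v(t)}_V^2\le\norm{A(t)v(t)}_H\norm{v(t)}_H$ almost everywhere. It
would thus lie in $L^2(0,T;V)$ and equal $u$ by uniqueness.
\end{proof}

The idea for producing $z$ is as follows. Take an autonomous symmetric coercive
operator $\mathcal D$ and a small function $y$ with an irregular derivative.
Add one dimension to the space and put
\[
  z(t)=\begin{pmatrix}1\\ y(t)\end{pmatrix},\qquad
  \A(t)=\begin{pmatrix}1&-b(t)^*\\ -b(t)&\mathcal D\end{pmatrix},\qquad
  b=\dot y+\mathcal Dy.
\]
The second component of $\dot z+\A z$ vanishes by the definition of $b$. The
entry $b^*$, which symmetry forces on us, affects only the first component.
That component is a scalar, so it can be moved into the right hand side without
leaving the form domain.

\section{A Symmetric Counterexample}\label{sec:symmetric}

Let $H=\ell^2(\IN_0)$, with unit vectors $e_0,e_1,\dots$, and let $V$ and $V'$
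be the weighted sequence spaces with norms and duality
\[
  \norm{v}_V^2=\sum_{n\ge0}10^n\abs{v_n}^2,\qquad
  \norm{\xi}_{V'}^2=\sum_{n\ge0}10^{-n}\abs{\xi_n}^2,\qquad
  \langle\xi,v\rangle=\sum_{n\ge0}\xi_n\overline{v_n}.
\]
They form a Gelfand triple. Put
\[
  b(t)=\sum_{n\ge1}e^{i10^nt}e_n .
\]
Then $b(t)\notin H$, whereas
$\norm{b(t)}_{V'}^2=\sum_{n\ge1}10^{-n}=\frac19$. Define the symmetric form
\begin{equation}\label{eq:form}
  a(t,v,w)=(v|w)_V-v_0\langle b(t),w\rangle-\overline{w_0\langle b(t),v\rangle}.
\end{equation}
Each of the last two terms has modulus at most $\frac13\norm{v}_V\norm{w}_V$.
Hence \eqref{eq:A} holds with $\alpha=\frac13$ and $M=\frac53$.

Next we check the H\"older continuity. Let $h=\abs{t-s}>0$. From
$\abs{e^{i10^nt}-e^{i10^ns}}\le\min\{10^nh,2\}$ we get
\begin{equation}\label{eq:hoelder}
  \norm{b(t)-b(s)}_{V'}^2
  \le\sum_{10^nh\le2}10^nh^2+\sum_{10^nh>2}4\cdot10^{-n}
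  \le 2\cdot\frac{10}{9}\cdot 2h\le5h,
\end{equation}
since both sums are geometric and all their terms are at most $2h$. It remains
to write down the solution.

\begin{theorem}[{Fackler \cite[Theorem~5.1]{Fac17}}]\label{thm:main}
Let $T\in(0,\infty)$. On a suitable Gelfand triple there is a symmetric form
$a$ which satisfies \eqref{eq:A} and
\[
  \abs{a(t,v,w)-a(s,v,w)}\le5\abs{t-s}^{1/2}\norm{v}_V\norm{w}_V
  \qquad(s,t\in[0,T],\ v,w\in V),
\]
and there is an $f\in C([0,T];V)\subset L^2(0,T;V)$, such that \eqref{eq:nacp}
with $u_0=0$ has no solution in $\MR_2$.
\end{theorem}

\begin{proof}
Take the form \eqref{eq:form}. The left hand side of the asserted inequality is
at most $2\norm{b(t)-b(s)}_{V'}\norm{v}_V\norm{w}_V$, so the inequality follows
from \eqref{eq:hoelder}. Let
\[
  z(t)=e_0+\frac1{1+i}\sum_{n\ge1}10^{-n}e^{i10^nt}e_n .
\]
The $n$-th summand has norm $10^{-n/2}$ in $V$, and its derivative has norm
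$10^{-n/2}$ in $V'$. By uniform convergence,
$z\in C([0,T];V)\cap C^1([0,T];V')$ and
\[
  \dot z(t)=\frac{i}{1+i}\,b(t)\notin H.
\]
The coordinates of $\dot z(t)+\A(t)z(t)$ are
\begin{align*}
  \dot z_n(t)+a(t,z(t),e_n)
    &=\Bigl(\frac{i}{1+i}+\frac1{1+i}-1\Bigr)e^{i10^nt}=0\qquad(n\ge1),\\
  \dot z_0(t)+a(t,z(t),e_0)
    &=1-\frac1{1+i}\sum_{n\ge1}10^{-n}=\frac{17+i}{18}.
\end{align*}
Thus $\dot z(t)+\A(t)z(t)=\frac{17+i}{18}e_0$ is a constant element of $V$, and
Lemma~\ref{lem:cutoff} applies.
\end{proof}

\begin{remark}
For an example with real entries take $z_n(t)=10^{-n}\sin(10^nt)$ and
$b_n(t)=\cos(10^nt)+\sin(10^nt)$ for $n\ge1$. The bounds for
$\norm{b(t)}_{V'}$ and $\norm{b(t)-b(s)}_{V'}$ grow by the factor $\sqrt2$,
which leaves $\alpha=1-\frac23\sqrt2>0$. Now
$\dot z+\A z=(1-\sum_{n\ge1}b_nz_n)e_0\in C([0,T];V)$. Moreover,
$\dot z_n(t)=\cos(10^nt)$ does not tend to zero as $n\to\infty$, because
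$\cos(10\theta)$ is close to $-1$ whenever $\cos\theta$ is close to~$0$.
\end{remark}

\section{A Counterexample in Divergence Form}\label{sec:divergence}

In this section $H=L^2(0,\pi)$ and $V=H_0^1(0,\pi)$, with
$\norm{v}_V=\norm{v'}_H$. The function $\sin x$ takes the place of $e_0$. We
again fix the solution first and then solve for the coefficient, a device also
used in Mooney's construction described in \cite[Section~2.2]{BMV24}.

Choose a real $\chi\in C_c^\infty(0,\pi/3)$ with $\int\chi=1$. For
$\varepsilon>0$ put
\[
  W(t,x)=\varepsilon\sum_{n\ge1}8^{-n}\chi(x)\cos(2^nx+4^nt).
\]
In the termwise differentiated series for $W_t$, $W_x$ and $W_{xx}$, the $n$-th
term is bounded by $C\varepsilon2^{-n}$ and its time derivative by
$C\varepsilon2^n$, where $C$ depends only on $\chi$. These three functions are
therefore continuous and bounded by $C\varepsilon$. Over a time step $h$ they
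change by at most
\begin{equation}\label{eq:weierstrass}
  C\varepsilon\Bigl(\sum_{4^nh\le1}2^nh+\sum_{4^nh>1}2\cdot2^{-n}\Bigr)
  \le6C\varepsilon h^{1/2}.
\end{equation}
Fix $\varepsilon$ with $C\varepsilon\le\frac14$ and define
\[
  m(t,x)=\frac{\cos x+W_t(t,x)}{\cos x+W_{xx}(t,x)}\quad\text{for }x<\frac\pi3,
  \qquad m(t,x)=1\quad\text{for }x\ge\frac\pi3.
\]
Numerator and denominator take values in $[\frac14,\frac54]$. Hence
$\frac15\le m\le5$, and \eqref{eq:weierstrass} gives
$m\in C^{1/2}([0,T];L^\infty(0,\pi))$.

\begin{theorem}\label{thm:divergence}
The symmetric form $a(t,v,w)=\int_0^\pi m(t,x)v'(x)\overline{w'(x)}\,dx$
satisfies \eqref{eq:A}, and $\A\in C^{1/2}([0,T];\mathcal B(V,V'))$. For
$u_0=0$ and some $f\in C([0,T];V)$, problem \eqref{eq:nacp} has no solution
in $\MR_2$.
\end{theorem}

\begin{proof}
The first assertion follows from the properties of $m$. Let $z=\sin x+W_x$, so
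that $z\in C([0,T];V)$. Since $W\in C^1([0,T];H)$ and
$\partial_x\colon H\to V'$ is bounded, we also have $z\in C^1([0,T];V')$ and
$\dot z=\partial_xW_t$. By the definition of $m$, the identity
$mz_x=\cos x+W_t$ holds on all of $(0,\pi)$. Therefore
\[
  \dot z+\A(\cdot)z=\partial_xW_t-\partial_x(\cos x+W_t)=\sin x\in V.
\]

By Lemma~\ref{lem:cutoff} it remains to show that
$W_t(t,\cdot)\notin H^1(0,\pi)$ for each $t$. Write
$\hat\chi(\xi)=\int\chi(x)e^{-i\xi x}\,dx$. As $k\to\infty$,
\begin{align*}
  \int_0^\pi W_t(t,x)e^{-i2^kx}\,dx
  &=\frac{i\varepsilon}2\sum_{n\ge1}2^{-n}
    \bigl(e^{i4^nt}\hat\chi(2^k-2^n)-e^{-i4^nt}\hat\chi(2^k+2^n)\bigr)\\
  &=\frac{i\varepsilon}2\,2^{-k}e^{i4^kt}+O(4^{-k}).
\end{align*}
Indeed, $\hat\chi(0)=1$, every non-zero argument of $\hat\chi$ in the sum has
modulus at least $2^{k-1}$, and $\hat\chi(\xi)=O(\xi^{-2})$. If the compactly
supported function $W_t(t,\cdot)$ were in $H^1(0,\pi)$, then integration by
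parts and the Riemann--Lebesgue lemma would make the integral $o(2^{-k})$.
\end{proof}

\begin{remark}
The failure of maximal regularity for coefficients in
$C^{1/2}([0,T];L^\infty)$ was conjectured by Auscher and Egert \cite{AE16} and
first proved by Niebel \cite[Theorem~1.1]{Nie26}.
Theorem~\ref{thm:divergence} recovers it with a $V$-valued right hand side.
Niebel's example has further properties that we do not claim for ours: its
domains $D(A(t))$ are constant and its solution lies in $W^{1,1}(0,1;H)$. He
also treats higher dimensions.
\end{remark}

\section{An Open Problem}

In Section~\ref{sec:symmetric} one may multiply $b_n$ and $z_n$, for $n\ge1$,
by amplitudes $\gamma_n\in[0,1]$. The proof still works as long as
$\sum\gamma_n^2=\infty$. On the other hand,
\[
  \int_0^T\!\!\int_0^T\frac{\norm{b(t)-b(s)}_{V'}^2}{\abs{t-s}^2}\,ds\,dt
  =\sum_{n\ge1}\gamma_n^2\int_{\mathbb R}
    \bigl(T-10^{-n}\abs{r}\bigr)_+\frac{\abs{e^{ir}-1}^2}{r^2}\,dr
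\]
is comparable to $\sum\gamma_n^2$. The construction thus stops exactly at the
critical case singled out in \cite[Section~10]{ADF17}.

\begin{problem}
Does maximal regularity hold for every symmetric form with \eqref{eq:A} and
$\A\in W^{1/2,2}(0,T;\mathcal B(V,V'))$?
\end{problem}

Achache and Ouhabaz \cite{AO19} gave a positive answer under an additional
local smallness condition. We do not know whether that condition can be
dropped.

\begin{thebibliography}{BMV24}

\bibitem[ADF17]{ADF17}
W.~Arendt, D.~Dier and S.~Fackler,
\emph{J.~L.~Lions' problem on maximal regularity},
Arch. Math. \textbf{109} (2017), 59--72.

\bibitem[AE16]{AE16}
P.~Auscher and M.~Egert,
\emph{On non-autonomous maximal regularity for elliptic operators in divergence
form}, Arch. Math. \textbf{107} (2016), 271--284.

\bibitem[AO19]{AO19}
M.~Achache and E.~M.~Ouhabaz,
\emph{Lions' maximal regularity problem with $H^{1/2}$-regularity in time},
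J. Differential Equations \textbf{266} (2019), 3654--3678.

\bibitem[BMV24]{BMV24}
S.~Bechtel, C.~Mooney and M.~Veraar,
\emph{Counterexamples to maximal regularity for operators in divergence form},
2024, arXiv:2401.05550.

\bibitem[Die14]{Die14}
D.~Dier,
\emph{Non-autonomous Cauchy problems governed by forms},
PhD thesis, Universit\"at Ulm, 2014.

\bibitem[Die15]{Die15}
D.~Dier,
\emph{Non-autonomous maximal regularity for forms of bounded variation},
J. Math. Anal. Appl. \textbf{425} (2015), 33--54.

\bibitem[DL92]{DL92}
R.~Dautray and J.-L.~Lions,
\emph{Mathematical analysis and numerical methods for science and technology},
Vol.~5, Springer, Berlin, 1992.

\bibitem[DZ17]{DZ17}
D.~Dier and R.~Zacher,
\emph{Non-autonomous maximal regularity in Hilbert spaces},
J. Evol. Equ. \textbf{17} (2017), 883--907.

\bibitem[Fac17]{Fac17}
S.~Fackler,
\emph{J.-L.~Lions' problem concerning maximal regularity of equations governed
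by non-autonomous forms},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 699--709.

\bibitem[Har16]{Har16}
G.~H.~Hardy,
\emph{Weierstrass's non-differentiable function},
Trans. Amer. Math. Soc. \textbf{17} (1916), 301--325.

\bibitem[HO15]{HO15}
B.~H.~Haak and E.~M.~Ouhabaz,
\emph{Maximal regularity for non-autonomous evolution equations},
Math. Ann. \textbf{363} (2015), 1117--1145.

\bibitem[Lio61]{Lio61}
J.-L.~Lions,
\emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux
limites}, Springer, Berlin, 1961.

\bibitem[Nie26]{Nie26}
L.~Niebel,
\emph{Lions' maximal regularity problem for divergence-form differential
operators: failure at the $\frac12$-H\"older endpoint},
2026, arXiv:2608.11194.

\bibitem[OS10]{OS10}
E.~M.~Ouhabaz and C.~Spina,
\emph{Maximal regularity for non-autonomous Schr\"odinger type equations},
J. Differential Equations \textbf{248} (2010), 1668--1683.

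\end{thebibliography}

\end{document}
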